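\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\GG}{\mathbf G}
\newcommand{\M}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LE}{LE}

\begin{document}
\title{Smoothness of the entropy for some random walks in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks with a fixed finite generating support on groups of matrices. On a Zariski dense discrete subgroup of $SL(3,\R)$, the entropy is an infinitely differentiable function of the probability, except possibly when the group is a lattice and the stationary measure has full dimension. For Zariski dense subgroups of $SL(2,\R)$ with algebraic entries, discrete or not, the dimension of the stationary measure is infinitely differentiable wherever it is less than one.
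\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group and $B$ a finite subset with $\cup_{n\geq1}B^n=\Gamma$. Write $\M(B)$ for the open simplex of probabilities whose support is exactly $B$, and $p^{(n)}$ for the convolution powers of $p\in\M(B)$. The entropy of $p$ and, when $\Gamma\subset SL(d,\R)$, its Lyapunov exponents are
$$h_p:=\lim_n-\frac1n\sum_x p^{(n)}(x)\ln p^{(n)}(x),\qquad \lambda_i(p):=\lim_n\frac1n\sum_x p^{(n)}(x)\ln\sigma_i(x),$$
where $\sigma_1\geq\dots\geq\sigma_d$ are the singular values. The exponents are analytic in $p$ as long as they are distinct (\cite{P}). The regularity of the entropy, a question raised by Erschler (\cite{Er}), is more delicate, because $h_p$ depends on all the relations in the group. Ledrappier (\cite{L2}) proved that it is analytic on free groups and suggested extensions to other groups of rank one. In this paper we go to higher rank.

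For a Zariski dense discrete subgroup of $SL(3,\R)$, one has $h_p\leq 2(\lambda_1-\lambda_3)$, with equality exactly when the stationary measure on the space of flags has full dimension $3$ (\cite{L1}, \cite{LL}). We prove that this is the only place where smoothness can fail.

\begin{theo}\label{main}
Let $\Gamma$ be a Zariski dense discrete subgroup of $SL(3,\R)$ and $B$ a finite subset with $\cup_nB^n=\Gamma$. The set
$$U:=\{p\in\M(B):\ h_p<2(\lambda_1(p)-\lambda_3(p))\}$$
is open and $p\mapsto h_p$ is $C^\infty$ on $U$. If $\Gamma$ is not a lattice, then $U=\M(B)$. In all cases, for instance for $\Gamma=SL(3,\Z)$, the entropy is $C^\infty$ on an open dense subset of $\M(B)$.
\end{theo}

On Gromov-hyperbolic groups, the entropy was shown to be continuous (\cite{EK}), Lipschitz (\cite{L3}), differentiable among symmetric probabilities (\cite{M}), and finally analytic by Gou\"ezel (\cite{G}). On acylindrically hyperbolic groups, Mathieu and Sisto (\cite{MS}) obtained Lipschitz continuity and differentiability. These proofs rest on the fact that two paths with the same endpoints tend to follow the same geodesic. In higher rank, two such paths only have to follow the same flat, and the published results that we know of stop at continuity (\cite{S}). The condition $p\in U$ is a strong form of the singularity of the stationary measure. Singularity is known in infinite covolume (\cite{LTV}, \cite{KZ}), and it was recently proved for all discrete subgroups of $SL(2,\R)$ (\cite{KT}, \cite{Be}). For every $\Gamma$ as above there are sets $B$ for which $U$ is not empty (\cite{KL}).

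A dense subgroup of $SL(2,\R)$ with algebraic entries becomes discrete in a product of copies of $SL(2)$ over local fields. This allows us to study the dimension of a stationary measure in the presence of arbitrary overlaps. The case of free groups acting on their own boundary is \cite{L2}, Corollary 2.1.

\begin{theo}\label{dim}
Let $\Gamma$ be a Zariski dense subgroup of $SL(2,\R)$ with algebraic entries and $B$ a finite subset with $\cup_nB^n=\Gamma$. Let $D_p$ be the Hausdorff dimension of the $p$-stationary measure on the projective line. The set $\{p\in\M(B): D_p<1\}$ is open, and $h_p$ and $D_p$ are $C^\infty$ on it.
\end{theo}

\begin{theo}\label{product}
Let $\Gamma$ be an irreducible lattice in $SL(2,\R)\times SL(2,\R)$ and $B$ a finite subset with $\cup_nB^n=\Gamma$. Let $\lambda'(p),\lambda''(p)$ be the top exponents in the two factors. The set $\{p\in\M(B): h_p<2\lambda'(p)+2\lambda''(p)\}$ is open and the entropy is $C^\infty$ on it.
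\end{theo}

The three theorems follow from one criterion, Theorem \ref{criterion}, which is valid in every rank. The idea is the following. Take two long paths with the same endpoints, and suppose that they stay far apart inside their common flat. Then each of them is ahead of the other for some of the roots. We can therefore reveal them alternately, so that each new piece of either path is constrained by what is already known of the other one. We attach to each Weyl chamber the exponential cost of such a constraint. When the costs of opposite chambers add up to more than $h_p$, staying apart is more expensive than having the same endpoint, and the two paths meet with overwhelming probability. An identity of Fomin (\cite{F}) then shows that the Martin kernel converges exponentially fast along the random walk, and smoothness follows. In $SL(3,\R)$, the costs are bounded below by the entropies of projections studied in \cite{R} and \cite{LL}, and the required inequality comes from an incidence theorem in the plane (\cite{RW}).

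Our estimate on the Martin kernel is an averaged version of the H\"older property used in \cite{L2}, \cite{L3} and \cite{G}. The use of the Green function to differentiate the entropy comes from \cite{BHM}, \cite{M} and \cite{MS}. Comparing two conditioned paths with two independent ones, and summing over coarse-grained patterns, are familiar devices in the study of disordered systems.

We do not prove analyticity, and we do not decide whether $U$ can differ from $\M(B)$ for a lattice. The restriction to $d=3$ in Theorem \ref{main} comes from the estimate of the costs, which we have not carried out in $SL(d,\R)$ for $d\geq4$.

\

Below, $C$ and $c$ denote positive constants, and $\OO_p$ a closed ball around $p$ in $\M(B)$. All three may change from one occurrence to the next.

\section{Convolutions of $p$}\label{conv}

We first describe a setting which contains the three theorems. Let $S$ be a finite set. For $v\in S$, let $d_v\geq2$, and let $k_v$ be $\R$, $\C$ or a finite extension of some $\Q_l$. Set
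$$\GG=\prod_{v\in S}SL(d_v,k_v).$$
The spaces $k_v^{d_v}$ and their exterior powers carry the Euclidean, Hermitian or sup norm, according to the field. For $g\in\GG$, put $|g|=\max_v\ln\max(\|g_v\|,\|g_v^{-1}\|)$. Then $d(g,g')=|g^{-1}g'|$ is a left invariant pseudo-distance with compact balls.

Let $\fa$ be the space of real families $b=(b_{v,i})_{v\in S,\,i\leq d_v}$ with $\sum_ib_{v,i}=0$ for each $v$, with the sup norm. For $b\in\fa$, choose a diagonal element $a(b)\in\GG$ such that the logarithms of the moduli of its entries are within a fixed constant of the $b_{v,i}$; in the archimedean factors we take the entries $e^{b_{v,i}}$. The \emph{roots} are the forms $b\mapsto b_{v,i}-b_{v,j}$, $i\neq j$. The \emph{chambers} are the connected components of the set where no root vanishes.

For each $g\in\GG$ fix a Cartan decomposition $g=k_gal$. Here $|k_g|=|l|=0$, and $a$ is diagonal, with entries of moduli $\sigma_1\geq\sigma_2\geq\cdots$ in each factor. Let $\kappa(g)\in\fa$ be the vector of the $\ln\sigma_i$, so that $|g|=\|\kappa(g)\|$. In a given factor, we call $k_ge_1$ the \emph{top direction} of $g$, and the span of $k_ge_1,k_ge_2$ its \emph{top plane}. With $\dist(x,x')=\|x\wedge x'\|/(\|x\|\|x'\|)$, every unit vector $x$ satisfies
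\begin{equation}\label{top}
\dist(x,k_ge_1)\leq\sigma_2(g)\,\|g^{-1}x\|.
\end{equation}

Until the end of Section \ref{martin}, $\Gamma=\cup_nB^n$ is a discrete subgroup of $\GG$ whose projection to each factor is Zariski dense, and $p\in\M(B)$ is fixed. We write $h=h_p$. Under $\PP_q$, the variables $g_1,g_2,\dots$ are independent with law $q$, and $X_n=g_1\cdots g_n$. We omit the index when $q=p$. \emph{We assume that no root vanishes on the Lyapunov vector $\lambda=\lim_n\E\,\kappa(X_n)/n$.}

We use two large deviation estimates. For all $\eta,\tau>0$,
\begin{equation}\label{ld}
\PP\big(\|\kappa(X_n)-n\lambda\|>\eta n\big)\leq Ce^{-cn},\qquad
\PP\big(p^{(n)}(X_n)<e^{-(h+\tau)n}\big)\leq Ce^{-cn}.
\end{equation}
The first one is the large deviation theorem for the norm in an irreducible representation (\cite{BQ}, Chapters 13 and 14), applied to the exterior powers. For the second one, choose $n_0$ with $-\E\ln p^{(n_0)}(X_{n_0})<(h+\tau/2)n_0$. Since $p^{(n+n')}(xx')\geq p^{(n)}(x)p^{(n')}(x')$, it suffices to cut the path into pieces of length $n_0$ and to apply Hoeffding's inequality.

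A word $w=(g_1,\dots,g_t)\in B^t$ has a product $\bar w=g_1\cdots g_t$ and a weight $q(w)=\prod q(g_j)$. We identify it with the path $X_0=e,X_1,\dots,X_t$. Given $\delta>0$, there is $\OO_p$ such that
\begin{equation}\label{compare}
e^{-\delta t}p(w)\leq q(w)\leq e^{\delta t}p(w)\qquad(q\in\OO_p,\ w\in B^t).
\end{equation}
The group $\Gamma$ is not amenable, so convolution by $p$ has spectral radius less than one on $\ell^2(\Gamma)$ (\cite{DG}). By (\ref{compare}), there is $\OO_p$ such that
\begin{equation}\label{decay}
q^{(n)}(x)\leq Ce^{-cn}\qquad(q\in\OO_p,\ x\in\Gamma).
\end{equation}

The Green function $G_q(x,y)=\sum_nq^{(n)}(x^{-1}y)$ is the total weight of the paths from $x$ to $y$. We write $G_q(y)=G_q(e,y)$. Since $B$ generates $\Gamma$ as a semigroup, we have the Harnack inequalities: for $q\in\OO_p$ and $g\in B$, both $G_q(xg,y)$ and $G_q(x,yg)$ lie between $C^{-1}G_q(x,y)$ and $CG_q(x,y)$. Finally, by \cite{BHM}, Theorem 1.1,
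\begin{equation}\label{green}
h_q=\lim_n\frac{u_n(q)}n,\qquad\text{where }u_n(q):=-\E_q\ln G_q(X_n).
\end{equation}

\section{Random walk on $\Gamma$ and flats}\label{flats}

We show in this section that most of a typical path from $e$ to $y$ lies close to the flat $\{k_ya(b):b\in\fa\}$. It will be important that this flat depends only on $y$.

Fix $y$ and write $k=k_y$. In the factor $v$, let $E_i=e_1\wedge\dots\wedge e_i$ and let $E_i^*$ be the dual form. For $x\in\GG$, omitting $v$ from the notation, set
$$\rho_i^-(x)=-\ln\|x^{-1}kE_i\|,\qquad\rho_i^+(x)=\ln\|E_i^*\circ k^{-1}x\|,$$
with $\rho_0^\pm=\rho_{d_v}^\pm=0$. Then
\begin{equation}\label{rho}
\rho_i^\pm(e)=0,\qquad\rho_i^\pm(y)=\ln\|\wedge^iy\|,\qquad\rho_i^\pm(xg)\leq\rho_i^\pm(x)+\ln\|\wedge^ig\|.
\end{equation}
Let $b^y(x)\in\fa$ be the vector with coordinates $\rho_i^-(x)-\rho_{i-1}^-(x)$. By (\ref{rho}), $\|b^y(x)-b^y(x')\|\leq Cd(x,x')$, with $C$ independent of $y$.

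\begin{lem}\label{near}
If $\rho_i^+(x)-\rho_i^-(x)\leq\delta$ for all $v$ and $i$, then $d\big(x,ka(b^y(x))\big)\leq\delta+C$.
\end{lem}

\begin{proof}
Write $b=b^y(x)$. Up to sign, $x^{-1}ke_i$ is the contraction of $x^{-1}kE_i$ by $E_{i-1}^*\circ k^{-1}x$. Its norm is thus at most $C\exp(\rho_{i-1}^+-\rho_i^-)\leq Ce^{\delta-b_i}$. Likewise, $e_i^*\circ k^{-1}x$ is the contraction of $E_i^*\circ k^{-1}x$ by $x^{-1}kE_{i-1}$, and has norm at most $Ce^{\delta+b_i}$. So the columns of $x^{-1}ka(b)$ and the rows of its inverse have norm at most $Ce^\delta$.
\end{proof}

Let $m\geq1$, and let $w$ be a word of length $t$ with product $y$. For $0\leq s\leq N:=\lfloor t/m\rfloor$, put
$$x_s=X_{sm},\qquad b_s=b^y(x_s).$$
For $s<N$, the \emph{block} $s$ consists of the $m$ steps from $x_s$ to $x_{s+1}$. It is \emph{$\eta$-straight} if
$$\|b_{s+1}-b_s-m\lambda\|\leq\eta m\qquad\text{and}\qquad d\big(x_j,k_ya(b_j)\big)\leq\eta m\quad\text{for }j=s,s+1.$$

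\begin{prop}\label{straight}
Let $\eta,\theta>0$. For every large enough $m$, there are $C,c$ such that the words of length $t$ with more than $\theta t/m$ blocks which are not $\eta$-straight have $\PP$-probability at most $Ce^{-ct}$.
\end{prop}

\begin{proof}
We choose $\e>0$ small in terms of $\eta$ and $\lambda$, and then $\e'>0$ small in terms of $\e$ and $\theta$. Put $y_s=x_s^{-1}x_{s+1}$. For $m$ large, $\E\|\kappa(y_s)-m\lambda\|\leq\e'm$. By Hoeffding's inequality and (\ref{ld}), outside a set of probability $Ce^{-ct}$,
$$\sum_{s<N}\|\kappa(y_s)-m\lambda\|\leq2\e't,\qquad\|\kappa(y)-t\lambda\|\leq\e't.$$
For each $(v,i)$, the numbers
$$A_s^\pm=\ln\|\wedge^iy_s\|-\rho_i^\pm(x_{s+1})+\rho_i^\pm(x_s)$$
are nonnegative by (\ref{rho}), and their sum over $s$ is at most $C(\e't+m)$. Hence, for $t$ large, all but $\theta t/m$ indices $s$ satisfy $\|\kappa(y_s)-m\lambda\|\leq\e m$ and $A_s^\pm\leq\e m$ for all $(v,i)$. We check that such a block is $\eta$-straight.

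The bound on $A_s^-$ gives $\|b_{s+1}-b_s-m\lambda\|\leq C\e m$. Next, let $M=\wedge^iy_s$. Let $\psi$ be a unit form proportional to $E_i^*\circ k^{-1}x_s$, and $V$ a unit vector proportional to $x_{s+1}^{-1}kE_i$. The bounds on $A_s^\pm$ say that $\|\psi M\|$ and $\|MV\|$ are at least $e^{-\e m}\|M\|$. No root vanishes on $\lambda$ and $\e$ is small, so $M=M_1+M_2$, where $M_1$ has rank one and norm $\|M\|$, and $\|M_2\|\leq e^{-3\e m}\|M\|$. Since $|\psi M_1V|=\|\psi M_1\|\,\|M_1V\|/\|M_1\|$, we get for $m$ large
$$\exp\big(\rho_i^-(x_{s+1})-\rho_i^+(x_s)\big)=|\psi MV|\geq e^{-3\e m}\|M\|.$$
Together with (\ref{rho}), this gives $\rho_i^+-\rho_i^-\leq3\e m$ at $x_s$ and at $x_{s+1}$. We conclude by Lemma \ref{near}.
\end{proof}

\section{Cost of a chamber}\label{costs}

Fix a chamber $\W$, an integer $r\geq1$ and $\eta>0$. We think of a pair $(u,w)\in B^{rm}\times B^m$ as the recent past and the next $m$ steps of a path. It is \emph{aligned} with $z\in\GG$ if
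\begin{equation}\label{aligned}
\bar w=f_0\,a(m\lambda)f_1,\qquad\bar u^{-1}=f_0\,a(-rm\lambda)f_2,\qquad z=f_0\,a(b)f_3
\end{equation}
for some $f_0,\dots,f_3\in\GG$ with $|f_j|\leq\eta m$, and some $b\in\W$ with $|\gamma(b)|\geq rm$ for every root $\gamma$.

A number $\chi$ is \emph{admissible} for $\W$ if there are $r$, $\eta$ and sets $T_m\subset B^{rm}\times B^m$, of $p$-weight tending to $1$, such that for all large $m$, all $u\in B^{rm}$ and all $z\in\GG$,
\begin{equation}\label{cost}
\sum\big\{p(w):\ (u,w)\in T_m\text{ and }(u,w)\text{ is aligned with }z\big\}\leq e^{-\chi m}.
\end{equation}
The \emph{cost} $\chi(\W)\geq0$ is the supremum of the admissible numbers.

\begin{theo}\label{criterion}
Assume that there is a linear form $\Phi$ on $\fa$ with $\Phi(\lambda)=1$ such that
\begin{equation}\label{hyp}
\chi(\W)+\chi(-\W)>h_p
\end{equation}
for every chamber $\W$ whose closure meets $\ker\Phi\setminus\{0\}$. Then $q\mapsto h_q$ is $C^\infty$ on a neighborhood of $p$ in $\M(B)$.
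\end{theo}

The proof occupies Sections \ref{meet} and \ref{martin}. We first give two lower bounds for the cost.

In the factor $v$, the top direction of $X_n$ converges almost surely to a point $\xi$ of the projective space. Its law $\nu$ is the stationary measure. The Furstenberg entropy of this factor is
$$h^v:=\E\ln\frac{d(g_1)_*\nu}{d\nu}(\xi).$$
It is positive, because $\nu$ is not $\Gamma$-invariant (see \cite{BQ} for these facts).

\begin{prop}\label{cost1}
If $b_{v,1}>b_{v,i}$ on $\W$ for all $i>1$, then $\chi(\W)\geq h^v$.
\end{prop}

\begin{proof}
We work in the factor $v$. Let $\chi<\chi_1<h^v$. The densities $dg_*\nu/d\nu$, $g\in B$, lie between two positive constants and their $p$-average is $1$. Approximating them in $L^1(\nu)$ and normalizing, we find positive continuous functions $F(g,\cdot)$ on the projective space with
$$\sum_gp(g)F(g,x)=1\ \text{ for all }x,\qquad\E\ln F(g_1,\xi)>\chi_1.$$
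For each fixed $x$, the product $F_m(w,x)=\prod_{t<m}F(g_{t+1},X_t^{-1}x)$ has expectation $1$.

Take $r\geq\lambda_1-\lambda_{d_v}$ and $\eta$ small. Let $\zeta_t$ be the top direction of $X_t^{-1}X_m$. Let $T_m$ be the set of $(u,w)$ such that $w$ satisfies
$$\|\kappa(X_t^{-1}X_{t'})-(t'-t)\lambda\|\leq\eta m\quad(0\leq t\leq t'\leq m),\qquad\sum_{t<m}\ln F(g_{t+1},\zeta_t)\geq\chi_1m.$$
The first condition has probability tending to $1$ by (\ref{ld}). So does the second one, by the ergodic theorem, since $\zeta_t$ is close in probability to $X_t^{-1}\xi$ when $m-t$ is large.

Let $x$ be a unit vector in the top direction of $z$, and let $(u,w)\in T_m$ be aligned with $z$. By the choice of $r$, the largest of the numbers $b_i-m\lambda_i$ is the first one. So (\ref{aligned}) gives, for $m$ large,
$$\|X_m^{-1}x\|\leq\frac{\|\bar w^{-1}z\|}{\|z\|}\leq e^{-m\lambda_1+5\eta m}.$$
On the other hand, $\|X_t^{-1}x\|\geq\|X_t\|^{-1}\geq e^{-t\lambda_1-\eta m}$. Applying (\ref{top}) to $X_t^{-1}X_m$, we obtain
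$$\dist(X_t^{-1}x,\zeta_t)\leq\exp\big(-(m-t)(\lambda_1-\lambda_2)+7\eta m\big).$$
This is at most $e^{-\eta m}$ except for $C\eta m$ values of $t$. By uniform continuity of $\ln F$, we have $F_m(w,x)\geq e^{\chi m}$ if $\eta$ is small and $m$ is large. Since $x$ depends only on $z$, Markov's inequality gives (\ref{cost}).
\end{proof}

For the second bound, let $\GG=SL(3,\R)$, $\alpha=\lambda_1-\lambda_2$ and $\beta=\lambda_2-\lambda_3$. Extend the sequence $(g_n)$ to $n\in\Z$. Let $\Pi^+$ and $\Pi^-$ be the limits of the top planes of $g_1\cdots g_n$ and of $(g_{1-n}\cdots g_0)^{-1}$. The distance between two successive top planes is at most $C\sigma_3/\sigma_2$, so the errors at time $n$ are almost surely at most $e^{-n\beta+o(n)}$ and $e^{-n\alpha+o(n)}$ respectively. The planes $\Pi^\pm$ are independent and almost surely distinct. Put $\ell=\Pi^+\cap\Pi^-$.

Let $\nu^{\Pi^-}$ be the law of $\ell$ given $(g_n)_{n\leq0}$. In the dual projective plane, it is the radial projection of the law of $\Pi^+$ from the center $\Pi^-$. Almost surely, it is exact dimensional, with a constant dimension $\pi_2$ (\cite{R}, \cite{LL}).

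\begin{prop}\label{cost2}
The chamber $\W=\{b_2>b_3>b_1\}$ of $SL(3,\R)$ satisfies $\chi(\W)\geq\beta\pi_2$.
\end{prop}

\begin{proof}
Let $\chi<\beta\pi_2$. Choose $\eta<\beta/6$ with $\chi<(\beta-6\eta)\pi_2$, and $r\geq\max(\beta,\beta/\alpha)$. Put $\varrho=e^{-m(\beta-6\eta)}$, $u=(g_{1-rm},\dots,g_0)$ and $w=(g_1,\dots,g_m)$. Let $A_m$ be the event on which the following hold:
\begin{itemize}
\item $\Pi^+$ and $\Pi^-$ are within $e^{-m(\beta-\eta)}$ of the top planes of $\bar w$ and $\bar u^{-1}$;
\item the angle between $\Pi^+$ and $\Pi^-$ is at least $e^{-\eta m}$;
\item the ball of radius $2\varrho$ around $\ell$ has $\nu^{\Pi^-}$-measure at most $\frac12e^{-\chi m}$.
\end{itemize}
Then $\PP(A_m)\to1$. Hence $T_m:=\{(u,w):\PP(A_m\mid u,w)\geq1/2\}$ has weight tending to $1$.

Let $x$ be the top direction of $z$, and assume (\ref{aligned}). The unit vector $x_0=f_0e_2/\|f_0e_2\|$ is at distance at most $\sigma_3(\bar w)\|\bar w^{-1}x_0\|\leq e^{-m\beta+4\eta m}$ from the top plane of $\bar w$. In the same way, it is within $e^{-rm\alpha+4\eta m}$ of the top plane of $\bar u^{-1}$. By (\ref{top}), it is within $e^{b_3-b_2+4\eta m}\leq e^{-rm+4\eta m}$ of $x$. On $A_m$ and for $m$ large, it follows that $\dist(\ell,x)\leq Ce^{-m(\beta-5\eta)}\leq\varrho$.

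So the sum in (\ref{cost}) is at most $2\,\PP(A_m\cap\{\dist(\ell,x)\leq\varrho\}\mid u)$. Condition on $(g_n)_{n\leq0}$. If the event can still occur, the third property shows that the ball of radius $\varrho$ around $x$ has $\nu^{\Pi^-}$-measure at most $\frac12e^{-\chi m}$. This proves (\ref{cost}).
\end{proof}

\section{Encounters of two paths}\label{meet}

In this section and the next one we assume the hypothesis of Theorem \ref{criterion}.

The loop erasure $\LE(w)$ of a path is obtained by cutting its set of times into consecutive intervals $[t_1,t_2]$, where $t_2$ is the time of the last visit to $X_{t_1}$, and keeping the point $X_{t_1}=X_{t_2}$ of each interval. Let $w^-$ denote the path $w$ without its last step. Given $\sigma,D_0>0$, we call a pair $(w,w')$ of paths from $e$ to $y$ \emph{entangled} if, for each of the two sets $\LE(w)$ and $\LE(w^-)$, there are at least $\sigma|y|$ times at which $w'$ is within distance $D_0$ of that set. Put
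$$Z_q(y)=\sum\big\{q(w)q(w'):\ \bar w=\bar w'=y\text{ and }(w,w')\text{ is not entangled}\big\}.$$

\begin{prop}\label{encounter}
There are $\sigma$, $D_0$ and $\OO_p$ such that, for all $q\in\OO_p$ and $n\geq1$,
$$\sum_{|y|\geq n}\frac{Z_q(y)}{G_q(y)}\leq Ce^{-cn}.$$
\end{prop}

\begin{proof}
Let $\mathfrak W$ be the set of chambers whose closure meets $\ker\Phi\setminus\{0\}$. It is stable under $\W\mapsto-\W$. By compactness,
\begin{equation}\label{cone}
\|b\|\leq C|\Phi(b)|\quad\text{if $b$ lies in a chamber which is not in }\mathfrak W.
\end{equation}
Choose $\tau>0$ and admissible numbers $\chi_\W$ such that $\chi_\W+\chi_{-\W}\geq h+4\tau$ for $\W\in\mathfrak W$. Let $r_\W,\eta_\W,T_m^\W$ be the corresponding data, and let $r\geq1$ be an integer at least equal to all the $r_\W$. Let $L\geq1$ bound the variation of $\Phi\circ b^y$ along one step, for all $y$.

We now choose constants in the following order.
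\begin{itemize}
\item $\e\in(0,1/10)$ satisfies $(1-7\e)(h+4\tau)\geq h+3\tau$.
\item The integer $R$ satisfies $\sum_\gamma(4r/\gamma(\lambda)+1)\leq\e R$, the sum being over the roots with $\gamma(\lambda)>0$.
\item $\eta>0$ satisfies $(r+3)\eta\leq\eta_\W$ for all $\W\in\mathfrak W$. It is also so small that $\|b-\lambda\|\leq\eta$ implies $|\Phi(b)-1|\leq\e$, and $\gamma(b)\geq\gamma(\lambda)/2$ whenever $\gamma(\lambda)>0$.
\item $\theta>0$ is small in terms of $\e,R,L$.
\item $m$ is large in terms of all of these. It is fixed from now on.
\end{itemize}

\

{\it Step 1: Typical paths}

Call the block $s$ of a word \emph{good} if $s\geq r$, if the blocks $s-r,\dots,s$ are $\eta$-straight, and if, for each $\W\in\mathfrak W$, the $r_\W$ preceding blocks and the block $s$ form a pair in $T_m^\W$. A word of length $t$ and product $y$ is \emph{typical} if at most $\theta t/m$ of its blocks are not good, and if
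$$p^{(t)}(y)\geq e^{-(h+\tau)t},\qquad\|\kappa(y)-t\lambda\|\leq t\|\lambda\|/3.$$
The conditions involving $T_m^\W$ are independent for indices $s$ in one residue class modulo $r+1$. By Hoeffding's inequality, Proposition \ref{straight} and (\ref{ld}), the words of length $t$ which are not typical have $p$-weight at most $Ce^{-ct}$. By (\ref{compare}), the same is true for $q$ in some $\OO_p$.

The pairs in which one of the paths is not typical contribute to $Z_q(y)/G_q(y)$ at most twice the weight of the non-typical paths from $e$ to $y$. Summing over $|y|\geq n$ gives at most $Ce^{-cn}$.

It remains to consider two typical words $w,w'$ with the same product $y$. Let $t$ be the smaller of their lengths; the other one is at most $2t$. Since $|y|\leq Ct$, we may assume that $t$ is large. Primes will refer to $w'$.

\

{\it Step 2: Pairing the blocks}

Set $\varphi_s=\Phi(b_s)/m$. Then $\varphi_0=0$, the increments are bounded by $L$, and they lie in $[1-\e,1+\e]$ along straight blocks. Since $\theta$ is small, $\varphi_N\geq(1-2\e)t/m$. For an integer $j\geq1$, called a \emph{level}, let $s(j)$ be the first index $s$ with $\varphi_s\geq(1+\e)j$. It exists at least for $j\leq J:=\lfloor(1-3\e)t/m\rfloor$.

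A level $j\leq J$ is \emph{regular} if the blocks $s(j),\dots,s(j)+2R$ of $w$ and the blocks $s'(j),\dots,s'(j)+2R$ of $w'$ all exist and are good. A given index equals $s(j)$ for at most $L+1$ levels. So the number of levels $j\leq J$ which are not regular is at most
$$2(L+1)(2R+1)(2\theta t/m+1)\leq\e J.$$
Let $j$ be regular and $0\leq i\leq R$. Then $s(j)\leq s(j+i)\leq s(j)+2R$, and the block preceding $s(j+i)$ is straight. Hence
\begin{equation}\label{level}
(1+\e)(j+i)\leq\varphi_{s(j+i)}<(1+\e)(j+i+1).
\end{equation}
In particular, any level above $j+i$ is reached strictly after $s(j+i)$. The same holds for $w'$. Consider the offsets
$$b_{j,i}:=b'_{s'(j+i)}-b_{s(j)}\in\fa.$$
By (\ref{level}), $|\Phi(b_{j,i})|\leq2(R+1)m$. If $\gamma(\lambda)>0$, then $\gamma(b_{j,i})$ increases by at least $m\gamma(\lambda)/2$ when $i$ increases by one. It thus lies in $(-rm,rm)$ for at most $4r/\gamma(\lambda)+1$ values of $i$. By the choice of $R$, we can fix $i\in\{0,\dots,R\}$ such that at least $(1-2\e)J$ levels $j$ are regular and satisfy
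$$|\gamma(b_{j,i})|\geq rm\quad\text{for every root }\gamma.$$
For such a level, let $\W_j$ be the chamber containing $b_{j,i}$. The level is \emph{far} if $\W_j\in\mathfrak W$, and \emph{close} otherwise.

\

{\it Step 3: Many close levels imply entanglement}

Suppose that there are at least $\e J$ close levels. By (\ref{cone}) and straightness, at a close level the distance from $x_{s(j)}$ to $x'_{s'(j+i)}$ is bounded by a constant. We show that most of these points $x_{s(j)}$ are also near $\LE(w)$. The argument for $\LE(w^-)$ is the same.

Consider one of the intervals $[t_1,t_2]$ defining the loop erasure. Call it long if it contains $n_1\geq8L$ whole blocks, and let $n_2$ of these be non-straight. The function $\Phi\circ b^y$ takes the same value at times $t_1$ and $t_2$. So the increments of $\varphi$ along these blocks add up to at most $2L$. This gives
$$(n_1-n_2)/2-Ln_2\leq2L\leq n_1/4,$$
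that is, $n_1\leq(4L+2)n_2$. The intervals are disjoint, so the long ones contain at most $(8L+4)\cdot2\theta t/m\leq\e J/2$ multiples of $m$. If $sm$ lies in an interval which is not long, then $x_s$ is within $(8L+2)m$ steps of the loop erasure.

We have found at least $\e J/2$ distinct times at which $w'$ is at a bounded distance from the loop erasure. As $|y|\leq Ct$, the pair is entangled, for constants $\sigma,D_0$ which we now fix.

\

{\it Step 4: Many far levels are unlikely}

If the pair is not entangled, it has at least $(1-3\e)J\geq(1-7\e)t/m$ far levels. Let $j$ be one of them. Write $s=s(j)$, $s'=s'(j+i)$, $\W=\W_j$, and
$$z=x_s^{-1}x'_{s'},\qquad f_0=x_s^{-1}k_ya(b_s).$$
Because the blocks $s-r,\dots,s$ of $w$ and the block $s'$ of $w'$ are straight, the four numbers
$$|f_0|,\quad d\big(x_s^{-1}x_{s+1},f_0a(m\lambda)\big),\quad d\big(x_s^{-1}x_{s-r_\W},f_0a(-r_\W m\lambda)\big),\quad d\big(z,f_0a(b_{j,i})\big)$$
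are at most $(r+2)\eta m+C\leq\eta_\W m$. Together with the symmetric statement for $w'$, this shows that the following event $A(s,s',\W)$ holds:
\begin{quote}
the block $s$ of $w$, with its $r_\W$ predecessors, is in $T_m^\W$ and is aligned with $z$ for $\W$; the block $s'$ of $w'$, with its $r_{-\W}$ predecessors, is in $T_m^{-\W}$ and is aligned with $z^{-1}$ for $-\W$.
\end{quote}

This event no longer involves $y$. Let now $w,w'$ be \emph{independent} $p$-random words of the given lengths. Condition on $w$ up to time $sm$ and on $w'$ up to time $s'm$. Then $z$ and the two pasts are known, while the two next blocks are independent. By (\ref{cost}), the conditional probability of $A(s,s',\W)$ is at most
$$e^{-(\chi_\W+\chi_{-\W})m}\leq e^{-(h+4\tau)m}.$$

The far levels provide a list of triples $(s,s',\W)$ in which both $s$ and $s'$ are strictly increasing. For a fixed list of this kind with at least $(1-7\e)t/m$ terms, successive conditioning shows that all the events $A(s,s',\W)$ occur with probability at most $e^{-(h+3\tau)t}$. The number of lists is at most $(4\,\#\mathfrak W)^{2t/m+1}$, which is less than $e^{\tau t}$ since $m$ and $t$ are large. Therefore the pairs of typical words of the given lengths which have the same product and are not entangled have total $p$-weight at most $e^{-(h+2\tau)t}$.

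Use (\ref{compare}) with $\delta\leq\tau/8$. The $q$-weight of these pairs is at most $e^{3\delta t-(h+2\tau)t}$. For each of them, $G_q(y)\geq q^{(t)}(y)\geq e^{-(h+\tau+\delta)t}$. For given $t$ there are at most $2t+1$ pairs of lengths. So these pairs contribute at most $\sum_{t\geq cn}(2t+1)e^{-\tau t/2}$ to the sum in the statement.
\end{proof}

\section{Regularity of the Martin kernel}\label{martin}

The Martin kernel of $q$ is $K_y(x)=G_q(x,y)/G_q(e,y)$. We use the case of two paths in Fomin's identity (\cite{F}, Theorem 6.1):
\begin{equation}\label{fomin}
G_q(x_1,y_1)G_q(x_2,y_2)-G_q(x_1,y_2)G_q(x_2,y_1)=N(y_1,y_2)-N(y_2,y_1).
\end{equation}
Here $N(y,y')$ is the total weight $\sum q(\omega)q(\omega')$ of the pairs such that $\omega$ goes from $x_1$ to $y$, $\omega'$ goes from $x_2$ to $y'$, and $\omega'$ does not meet $\LE(\omega)$.

\begin{prop}\label{holder}
There is $\OO_p$ such that, for all $q\in\OO_p$ and $n\geq1$,
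$$\E_q\big|\ln K_{X_{n+1}}(X_1)-\ln K_{X_n}(X_1)\big|\leq Ce^{-cn}.$$
\end{prop}

\begin{proof}
Apply (\ref{fomin}) with $x_1=e$, $x_2=X_1$, $y_1=y:=X_{n+1}$ and $y_2=X_n$. We may assume $x_1\neq x_2$ and $y_1\neq y_2$, for otherwise the difference of logarithms is zero.

Take a pair $(\omega,\omega')$ counted in one of the two terms on the right. Add the step $g_1$ at the beginning of $\omega'$, and the step $g_{n+1}$ at the end of the path which stops at $X_n$. This map is injective and changes weights by a bounded factor. It produces a pair $(w,w')$ of paths from $e$ to $y$, with $\omega=w$ or $\omega=w^-$. The pairs for which $(w,w')$ is not entangled thus have weight at most $CZ_q(y)$.

For the other pairs, fix $\omega$ and let $y'$ be the endpoint of $\omega'$. The probability $q(\omega')/G_q(x_2,y')$ is the law of a Markov chain, with some killing at $y'$, which moves from $x$ to $xg$ with probability $q(g)G_q(xg,y')/G_q(x,y')$. By the Harnack inequalities, this is at least $c$ for every $g\in B$. Since $\Gamma$ is discrete, its elements with $|g|\leq D_0$ are products of at most $D_1$ elements of $B$, for some $D_1$. So whenever the chain is within distance $D_0$ of $\LE(\omega)$, it meets $\LE(\omega)$ within $D_1$ steps with probability at least $c^{D_1}$. By the strong Markov property, the probability that it is within distance $D_0$ at $\sigma|y|-2$ different times without ever meeting $\LE(\omega)$ is at most $Ce^{-c|y|}$. We then sum over $\omega$.

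The four Green functions in (\ref{fomin}) are comparable to $G_q(y)$. It follows that
$$\big|\ln K_{X_{n+1}}(X_1)-\ln K_{X_n}(X_1)\big|\leq C\min\Big(1,\ \frac{Z_q(y)}{G_q(y)^2}+e^{-c|y|}\Big).$$
By (\ref{ld}) and (\ref{compare}), $\PP_q(|X_{n+1}|<n\|\lambda\|/2)\leq Ce^{-cn}$. Since $q^{(n+1)}(y)\leq G_q(y)$, Proposition \ref{encounter} bounds the rest of the expectation.
\end{proof}

\begin{lem}\label{poly}
There is $\OO_p$ such that the functions $u_n$ of (\ref{green}) are smooth on $\OO_p$, with $\|u_n\|_{C^j(\OO_p)}\leq C_j(n+1)^{j+1}$ for all $j$ and $n$.
\end{lem}

\begin{proof}
The function $q\mapsto q^{(t)}(y)$ is a polynomial of degree $t$ with nonnegative coefficients, in variables which are bounded below on $\OO_p$. Its derivatives of order $j$ are thus at most $(Ct)^jq^{(t)}(y)$. By (\ref{decay}), $G_q(y)$ is smooth in $q$.

Let $n\geq1$ and $y\in B^n$, so that $c^n\leq G_q(y)\leq C$. Split the series for $G_q(y)$ at $t=An$, with $A$ a large constant. Then
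$$|\partial^jG_q(y)|\leq(CAn)^jG_q(y)+\sum_{t>An}C(Ct)^je^{-ct}\leq C_jn^jG_q(y).$$
Hence $|\ln G_q(y)|\leq Cn$, and $|\partial^j\ln G_q(y)|\leq C_jn^j$ for $j\geq1$. It remains to apply Leibniz's rule to $u_n=-\sum_yq^{(n)}(y)\ln G_q(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We have $\E_q\ln K_{X_n}(X_1)=u_n-u_{n-1}$. By Proposition \ref{holder}, the functions $\Delta_n=u_{n+1}-2u_n+u_{n-1}$ are bounded by $Ce^{-cn}$ on $\OO_p$. So $u_{n+1}-u_n$ converges, and (\ref{green}) gives
$$h_q=u_1(q)-u_0(q)+\sum_{n\geq1}\Delta_n(q).$$
By Lemma \ref{poly} and the interpolation inequality on the ball $\OO_p$,
$$\|\Delta_n\|_{C^j}\leq C_j\|\Delta_n\|_{C^0}^{1/2}\|\Delta_n\|_{C^{2j}}^{1/2}\leq C_j\,n^{j+1}e^{-cn/2}.$$
The series therefore converges in $C^j(\OO_p)$ for every $j$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{dim} and \ref{product}}

The entropy is an infimum of continuous functions of $p$, so it is upper semicontinuous. For a Zariski dense subgroup of $SL(d,\R)$, the Lyapunov exponents are distinct (see \cite{BQ}), hence analytic in $p$ (\cite{P}). Inequalities such as $h_p<2(\lambda_1-\lambda_3)$ therefore define open sets.

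\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the stationary measure on the space of flags. Let $\nu_1$ and $\nu_2$ be its images on the points and on the lines of the projective plane. Thus $\nu_2$ is the law of $\Pi^+$. Let $h_1,h_2>0$ be their Furstenberg entropies. The automorphism $g\mapsto{}^tg^{-1}$ exchanges the indices $1$ and $2$, and the gaps $\alpha$ and $\beta$. Let $\pi_1$ be the number which corresponds to $\pi_2$ under this symmetry. We need three known results.

\begin{enumerate}
\item[(a)] (\cite{R}, \cite{LL}) The measure $\nu_i$ has an exact dimension $\delta_i$. For almost every center, with respect to the stationary measure of the reflected walk, its radial projection has exact dimension $\pi_i$. Moreover, $0\leq\delta_i-\pi_i\leq1$ and
$$h_1=\pi_1\alpha+(\delta_1-\pi_1)(\alpha+\beta),\qquad h_2=\pi_2\beta+(\delta_2-\pi_2)(\alpha+\beta).$$
\item[(b)] Since $\Gamma$ is discrete, the Furstenberg entropy of $\nu$ is $h$ (\cite{L1}). By \cite{Le} and \cite{LL}, under $\nu$, the conditional law of the point given the line has exact dimension $s_1=(h-h_2)/\alpha$. The conditional law of the line given the point has exact dimension $s_2=(h-h_1)/\beta$.
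\item[(c)] (\cite{RW}, Theorem 1.1) Let $0<s\leq1$ and $0<t\leq2$. Suppose that a subset of $\R^2$ meets each line of a family of Hausdorff dimension at least $t$ in a set of dimension at least $s$. Then its Hausdorff dimension is at least $\min(s+t,(3s+t)/2,s+1)$.
\end{enumerate}

We first observe that
\begin{equation}\label{half}
\delta_i\leq2\pi_i.
\end{equation}
Indeed, the stationary measures give no mass to projective lines, so we can choose two distinct typical centers, and the line through them is $\nu_i$-negligible. Off this line, the two radial projections form locally bi-Lipschitz coordinates. In these coordinates, $\nu_i$ is carried by a product of two sets of packing dimension $\pi_i$. This proves (\ref{half}). Since $h_i>0$, it follows from (a) that $\delta_i>0$, and so $\pi_i>0$.

Take $\Phi(b)=b_3/\lambda_3$. Its kernel is spanned by $(1,-1,0)$. The only chambers to consider in Theorem \ref{criterion} are thus $\W=\{b_1>b_3>b_2\}$ and $-\W=\{b_2>b_3>b_1\}$. By Propositions \ref{cost1} and \ref{cost2},
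$$\chi(\W)+\chi(-\W)\geq h_1+\beta\pi_2=h+\beta(\pi_2-s_2).$$
So the entropy is smooth near $p$ if $s_2<\pi_2$. By symmetry, it is also smooth near $p$ if $s_1<\pi_1$.

Suppose now that $s_1\geq\pi_1$ and $s_2\geq\pi_2$. We show that $p\notin U$. Take a Borel set of full $\nu_1$-measure and of dimension $\delta_1$. By (b), it meets $\nu_2$-almost every line in a set of dimension at least $\pi_1$. These lines form a family of dimension at least $\delta_2$. Applying (c) in an affine chart gives
\begin{equation}\label{furst}
\delta_1\geq\min\Big(\pi_1+\delta_2,\ \frac{3\pi_1+\delta_2}2,\ \pi_1+1\Big).
\end{equation}
In particular $\delta_1>\pi_1$. Comparing (\ref{furst}) with (\ref{half}), we also get $\pi_1\geq\min(\delta_2,1)$. Symmetrically, $\delta_2>\pi_2$ and $\pi_2\geq\min(\delta_1,1)$.

If, say, $\pi_1\leq\pi_2$, then $\pi_1<\delta_2$, which forces $\pi_1=1$. So in all cases $\pi_1=\pi_2=1$. Then $\delta_2>1$, and (\ref{furst}) gives $\delta_1=2$. By (a) and (b),
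$$h=h_1+s_2\beta\geq\alpha+(\alpha+\beta)+\beta=2(\lambda_1-\lambda_3).$$
This proves that the entropy is smooth on $U$. On the complement of $U$ it equals the analytic function $2(\lambda_1-\lambda_3)$. It is therefore smooth outside the boundary of the open set $U$, which is closed and nowhere dense.

Finally, assume that $\Gamma$ is not a lattice. By Quint's theorem (\cite{Q}; see also \cite{KZ}), the growth indicator of $\Gamma$ at $\lambda$ is strictly less than $2(\lambda_1-\lambda_3)$. This means that, for some $\e>0$,
$$\#\{x\in\Gamma:\ \|\kappa(x)-n\lambda\|\leq\e n\}\leq Ce^{n(2(\lambda_1-\lambda_3)-\e)}.$$
By (\ref{ld}), $X_n$ lies in this set with probability tending to $1$. Hence $h\leq2(\lambda_1-\lambda_3)-\e$, and $p\in U$.
\end{proof}

For the last two theorems, we use the formula of Hochman and Solomyak (\cite{HS}). For a finitely supported probability generating a Zariski dense subgroup of $SL(2,\R)$ with algebraic entries, the stationary measure has dimension $D_p=\min(1,h_p/(2\lambda_1))$. Its Furstenberg entropy is $2\lambda_1D_p$ (see also \cite{R}), that is,
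\begin{equation}\label{hs}
\min(h_p,2\lambda_1).
\end{equation}

When all the $d_v$ equal $2$, we take for $\Phi(b)$ the average over $v$ of the numbers $b_{v,1}/\lambda_{v,1}$. A chamber is determined by the signs of the $b_{v,1}$. If its closure meets $\ker\Phi\setminus\{0\}$, both signs occur. By Proposition \ref{cost1}, Theorem \ref{criterion} applies as soon as
\begin{equation}\label{split}
\max_{v\in I}h^v+\max_{v\notin I}h^v>h_p\qquad\text{for all }I\subset S\text{ with }\emptyset\neq I\neq S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dim}]
The entries of $B$ generate a number field. Let $S$ be the set of its places at which $\Gamma$ is unbounded. This set is finite and contains the given real place $v_0$. Since $\Gamma$ is bounded at the other places, and integral at almost all of them, it is discrete in $\prod_{v\in S}SL(2,k_v)$. In each factor it is Zariski dense and unbounded, so $\lambda_{v,1}>0$ by Furstenberg's theorem (see \cite{BQ}). We are thus in the setting of Section \ref{conv}.

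The condition $D_p<1$ reads $h_p<2\lambda_1$, and is therefore open. By (\ref{hs}), it implies $h^{v_0}=h_p$. All the $h^v$ are positive, so (\ref{split}) holds. Hence the entropy is smooth near $p$, and so is the dimension $h_q/(2\lambda_1(q))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Margulis's arithmeticity theorem (\cite{Ma}), we may conjugate $\Gamma$ so that its entries are algebraic. Each of the two projections has dense image and finite kernel, so the projected walks have entropy $h_p>0$. By (\ref{hs}), condition (\ref{split}) reads
$$\min(h_p,2\lambda')+\min(h_p,2\lambda'')>h_p.$$
This holds whenever $h_p<2\lambda'+2\lambda''$.
\end{proof}

\end{document}
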